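\documentclass[reprint,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,bbm}
\newcommand{\Tr}{{\rm Tr}\,}
\begin{document}
\title{System-time entanglement of one-dimensional Quantum Walks:\\
Spin dependence and band edge corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the system-time entanglement in the history state of a homogeneous
one-dimensional quantum walk with a large number $N$ of clock states. The coin
dimension, the finite step range and the finitely supported initial state are
arbitrary. If no flat band is populated, the von Neumann entropy is shown to be
$\ln N-D+IN^{\alpha-1}+o(N^{\alpha-1})$. Here $D$ is a relative entropy of the
quasienergy distribution, while $I$ and $\alpha$ are fixed by its van Hove
singularities, with $\alpha=1/2$ for parabolic band edges. The asymptotics of all
R\'enyi entropies and of the largest Schmidt coefficients is obtained as well. The
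main step is a second order Szeg\H{o} formula for unbounded symbols. For a
localized spin $1/2$ particle with any coin and any initial spin, $D$ and the
asymptotic quadratic entropy are evaluated in closed form. It is also shown that at
finite $N$ the dependence on the initial spin obeys a majorization relation. This
yields a necessary and sufficient condition for the known independence from real
spin states, and turns the operator entanglement of the walk into a tight upper bound.
\end{abstract}
\maketitle

\section{Introduction}

Quantum walks (QW) \cite{ADZ} are among the simplest models of coherent transport on
a lattice. They underlie several quantum algorithms and simulation schemes
\cite{Ke,Ve} and suffice for universal computation \cite{Ch}. Most studies of their
entanglement concern that between spin and position at a given step \cite{Ca}.

A different quantity arises in the history state formalism \cite{PW,BRGC,BR}, where
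the evolution is encoded in the correlations with a quantum clock. The system-time
entanglement of this state counts the distinguishable states through which the system
passes. Lomoc, Boette, Canosa and Rossignoli \cite{LBCR} studied it for spin $1/2$ QW
with real Hadamard-type coins. They proved that it does not depend on the initial spin
for real states of definite site parity, and that for a localized particle it then
equals an operator entanglement. They also gave large $N$ estimates of the quadratic
entropy and of the largest eigenvalue, whereas the von Neumann entropy was obtained
numerically. The formalism has since been extended to time series \cite{L26} and to
subsystems, including those of spin $1/2$ and spin $1$ walks \cite{B26}.

The same entropy is that of the time-averaged state. Guarneri \cite{Gu} related it to
a Toeplitz matrix and found its leading growth, $\ln N$ times the dimension of the
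spectral measure. Fagotti \cite{Fa} evaluated it for spin lattices of large volume.
For a regular spectral density the constant term follows from Szeg\H{o}'s first limit
theorem \cite{GS}, and second order trace formulas covering entropies are known for
bounded symbols \cite{LSS}. The spectral density of a QW, however, normally diverges
at the band edges. For such symbols the known results concern the largest eigenvalues
\cite{BV,MNT}, the leading growth of Schatten norms, which changes at a critical
index \cite{Bo}, and traces of products \cite{LP}.

Our purpose is to go beyond the constant term. We prove a two-term trace formula for
symbols with several power singularities, valid for $x\ln x$ and for noninteger powers.
To our knowledge no such formula was available. It applies to every homogeneous
one-dimensional walk with no populated flat band, and shows that the correction is a
fractional power of $N$, with a universal coefficient for parabolic edges. We also
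remove the reality and parity assumptions of \cite{LBCR}, and replace its two large
$N$ estimates by exact asymptotic expressions.

The walks and their spectral density are described in Sec.~\ref{II}. The finite $N$
results are derived in Sec.~\ref{III}, and the main asymptotic results in
Sec.~\ref{IV}. Conclusions are given in Sec.~\ref{V}. The appendices contain the
required estimates and integrals.

\section{Quantum walks and their spectral density\label{II}}
\subsection{Generalities}

We consider a particle on the sites $x\in\mathbb Z$, with a spin space of finite
dimension. One step is a unitary operator $U$ which commutes with translations and has
finite range. At momentum $\phi$ it acts as a unitary matrix $U_\phi$ whose entries are
trigonometric polynomials. Unless otherwise stated the initial state $|\Psi_0\rangle$
has finite support, so that
$|\Psi(\phi)\rangle=\sum_xe^{-ix\phi}\langle x|\Psi_0\rangle$ is also a trigonometric
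polynomial.

An analytic matrix family which is normal on the real axis has analytic eigenvalues and
eigenprojectors there (\cite{Ka}, Theorem II.1.10). Hence
$U_\phi=\sum_\nu e^{-i\omega_\nu(\phi)}\Pi_\nu(\phi)$, and both the bands $\omega_\nu$
and the weights $w_\nu=\langle\Psi(\phi)|\Pi_\nu(\phi)|\Psi(\phi)\rangle$ are real
analytic on $\mathbb R$. Except in Sec.~\ref{flat}, we assume $w_\nu\equiv0$ whenever
$\omega_\nu$ is constant.

\subsection{Overlaps and van Hove singularities}

With $|\Psi_n\rangle=U^n|\Psi_0\rangle$ and $d\mu=d\omega/2\pi$ on the circle, the
overlaps are
\begin{subequations}
\begin{align}
\langle\Psi_0|\Psi_n\rangle&=\int e^{-in\omega}a(\omega)\,d\mu\,,\label{ov}\\
a(\omega)&=\sum_{\nu}\sum_{\phi:\,\omega_\nu(\phi)=\omega}
\frac{w_\nu(\phi)}{|\omega_\nu'(\phi)|}\,,\label{dens}
\end{align}
\end{subequations}
where $\phi\in[0,2\pi)$ and quasienergies are taken modulo $2\pi$.

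Any $\omega_*$ has finitely many preimages in $[0,2\pi]$. Near each of them
$\omega_\nu-\omega_*=\pm\tau^l$, for some analytic coordinate $\tau$ and integer
$l\geq1$. Thus, for small $x>0$, $x\,a(\omega_*\pm x)$ is a convergent series in a
fractional power of $x$ with no constant term. On each side of $\omega_*$, either $a$
vanishes identically, or $a\sim cx^{-\beta}$ with $c>0$, $\beta<1$ and $|a'|=O(a/x)$.

Finitely many of these neighborhoods cover the circle. Let $\omega_j$ be their centers,
$d(\omega)$ the distance to the nearest center, and $\alpha\in[\frac12,1)$ the largest
among $\frac12$ and the exponents $\beta$. Then $a$ is $C^1$ away from the $\omega_j$
and, for some constants $B$ and $c_j^\pm\geq0$,
\begin{subequations}\label{H}
\begin{gather}
0\leq a\leq Bd^{-\alpha}\,,\qquad |a'|\leq Ba/d\,,\label{Ha}\\
\lim_{x\to0^+}x^\alpha a(\omega_j\pm x)=c_j^\pm\,.\label{Hb}
\end{gather}
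\end{subequations}

A stationary point of order $l$ with $w_\nu>0$ has $\beta=1-1/l$. In particular, a
parabolic extremum gives a one-sided singularity $c\,x^{-1/2}$, with
\begin{equation}
c=w_\nu\sqrt{2/|\omega_\nu''|}\,.\label{ce}
\end{equation}
We say that the edges are {\it regular} if $\alpha=\frac12$ and $c_j^+c_j^-=0$ for all
$j$. The nonzero amplitudes are then denoted by $c_e$.

\subsection{Spin $1/2$ walks}

The standard walk has $U_\phi=e^{-i\phi\sigma_z}C$. By the Euler decomposition, any
unitary coin can be written as
\begin{equation}
C=e^{i\beta_0}e^{i\beta_1\sigma_z}\sigma_\theta\,e^{i\beta_2\sigma_z},\quad
\sigma_\theta=\sigma_z\cos\theta+\sigma_x\sin\theta\,.
\end{equation}
We take $0<\theta<\pi/2$, which excludes only diagonal and antidiagonal coins. The phase
$\beta_0$ can be absorbed in the clock states introduced below. The other two are
removed by conjugating with $e^{i\beta_2\sigma_z}$ and shifting $\phi$ by
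$\beta_1+\beta_2$. For $|\Psi_0\rangle=|\psi_0\rangle\otimes|\chi_0\rangle$ we therefore
set $|\chi\rangle=e^{i\beta_2\sigma_z}|\chi_0\rangle$ and
\begin{subequations}
\begin{gather}
g(\phi)=\Big|\sum_x\psi_0(x)e^{-ix(\phi+\beta_1+\beta_2)}\Big|^2,\\
y=\langle\chi|\sigma_y|\chi\rangle\,,\qquad z=\langle\chi|\sigma_\theta|\chi\rangle\,,
\end{gather}
\end{subequations}
and work with $C=\sigma_\theta$. Real spin states $|\chi\rangle$ are those with $y=0$.

As in \cite{LBCR}, $U_\phi=-i\sin\omega+\cos\omega\,\sigma_\phi$, where
$\sin\omega=\cos\theta\sin\phi$, $|\omega|\leq\omega_0=\frac\pi2-\theta$ and
\begin{equation}
\sigma_\phi={\rm sgn}(\cos\phi)\sqrt{1-t^2}\,\sigma_\theta+t\,\sigma_y\,,\quad
t=\tan\theta\tan\omega\,.
\end{equation}
The eigenvalues $e^{-i\omega}$ and $e^{-i(\pi-\omega)}$ have projectors
$\frac12(\mathbbm1\pm\sigma_\phi)$, and $|d\omega/d\phi|=\cos\theta\sqrt{1-t^2}$. Each
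$|\omega|<\omega_0$ has two preimages, $\phi\in(-\frac\pi2,\frac\pi2)$ and $\pi-\phi$.
Defining $g_\pm=\frac12[g(\phi)\pm g(\pi-\phi)]$, Eq.~\eqref{dens} gives
\begin{subequations}\label{a12}
\begin{align}
a_{y,z}(\omega)&=\frac{g_+(1+yt)+g_-z\sqrt{1-t^2}}{\cos\theta\sqrt{1-t^2}}\,,\label{a1}\\
a_{y,z}(\pi-\omega)&=a_{-y,-z}(\omega)\,,\label{a2}
\end{align}
\end{subequations}
with $a=0$ outside these two arcs (see \cite{CGMV} for the spectral measures of constant
coins). Eq.~\eqref{a12} holds for any normalized $\psi_0$. For finite support the edges
are regular, with amplitudes
\begin{equation}
(1\pm y)\,g(\tfrac\pi2)\sqrt{\tfrac{\tan\theta}2}\,,\qquad
(1\pm y)\,g(-\tfrac\pi2)\sqrt{\tfrac{\tan\theta}2}\,.\label{c4}
\end{equation}

\section{History states at finite $N$\label{III}}
\subsection{System-time entanglement}

For a clock $T$ with orthonormal states $|n\rangle$, the history state is
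$N^{-1/2}\sum_{n=0}^{N-1}|\Psi_n\rangle\otimes|n\rangle$. By Eq.~\eqref{ov}, the reduced
clock state is $\rho_T=G/N$, where $G=G_N[a]$ and
\begin{equation}
(G_N[b])_{nn'}=\int e^{-i(n-n')\omega}b(\omega)\,d\mu
\end{equation}
is the $N\times N$ Toeplitz matrix of symbol $b$. The eigenvalues
$\lambda_1\geq\lambda_2\geq\ldots$ of $\rho_T$ form the entanglement spectrum. Any
concave $f$ defines an entanglement entropy $\sum_mf(\lambda_m)$. Using natural
logarithms, the von Neumann and quadratic entropies are
\begin{equation}
E(S,T)=-\Tr\rho_T\ln\rho_T\,,\quad E_2(S,T)=1-\Tr\rho_T^2\,.
\end{equation}
The R\'enyi entropies are $E^R_q=\frac1{1-q}\ln\Tr\rho_T^q$, $q>0$. Both $e^{E}$ and
$e^{E_q^R}$ are effective numbers of visited states.

\subsection{Dependence on the initial spin state}

We now take a spin $1/2$ walk with any normalized $\psi_0$. According to \eqref{a12}, the
spin enters only through
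\begin{equation}
G(y,z)=G_0+yG_y+zG_z\,,\qquad y^2+z^2\leq1\,.
\end{equation}
By \eqref{a2}, reversing $(y,z)$ changes $\langle\Psi_0|\Psi_n\rangle$ into
$(-1)^n\langle\Psi_0|\Psi_n\rangle^*$. Hence $G(y,z)$ and $G(-y,-z)$ are isospectral.
For $|\tau|\leq1$, $G(\tau y,\tau z)$ is a convex combination of these two matrices. As
the sum of the $k$ largest eigenvalues is a convex function, we obtain the majorization
relation
\begin{equation}
\rho_T(\tau y,\tau z)\prec\rho_T(y,z)\,,\qquad|\tau|\leq1\,.\label{maj}
\end{equation}
Thus, {\it for every position state and every $N$, all entanglement entropies are
nonincreasing along the radii of the $(y,z)$ disk}. They are all maximized by the two
spin states with $y=z=0$.

The same symmetry removes the linear terms from the purity:
\begin{equation}
N^2\,\Tr\rho_T^2=\Tr G_0^2+\Tr(yG_y+zG_z)^2\,.
\end{equation}
If $yG_y+zG_z\neq0$ and $|\tau|<1$, the two spectra in \eqref{maj} are then different,
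and every strictly concave entropy is strictly larger for the first one.

Now, $G_y\neq0$ for $N\geq3$, because
$U_\phi^2=\cos2\omega-i\sin2\omega\,\sigma_\phi$ implies
\begin{equation}
\partial_y\langle\Psi_0|\Psi_2\rangle
=-2i\tan\theta\int_0^{2\pi}g\sin^2\omega\,\frac{d\phi}{2\pi}\neq0\,.
\end{equation}
On the other hand, $G_z=0$ for all $N$ iff its symbol vanishes, i.e., iff $g_-=0$.
Therefore, {\it the entanglement is the same for all real spin states, at every $N$, if
and only if}
\begin{equation}
g(\pi-\phi)=g(\phi)\quad\text{almost everywhere}.\label{cond}
\end{equation}
{\it In that case it depends only on $|y|$, and for $N\geq3$ every strictly concave
entropy decreases strictly with $|y|$.}

For $C=\sigma_\theta$, a real $\psi_0$ makes $g$ even and a definite parity makes it
$\pi$-periodic, so that the result of \cite{LBCR} is recovered. Condition \eqref{cond}
also holds whenever $i^{-x}\psi_0(x)$ is real, with no restriction on parity.

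\subsection{Operator entanglement as an upper bound}

For a localized particle $g=1$, and the elements of $G_0$ are the normalized traces
$\int\frac{d\phi}{4\pi}\Tr U_\phi^{n-n'}$. These determine the entanglement
$E({\cal W})$ of the operator ${\cal W}=\sum_nU^n\otimes|n\rangle\langle n|$ which
generates the history \cite{LBCR}. Eq.~\eqref{maj} then gives
\begin{equation}
E(S,T)\leq E({\cal W})
\end{equation}
for every initial spin and every entropy. For $N\geq3$ and a strictly concave entropy,
equality holds only for $y=0$.

\section{Entanglement for large $N$\label{IV}}
\subsection{General walks}

We return to an arbitrary homogeneous walk. On the scale $\xi=N(\omega-\omega_j)$
resolved by the clock, $N^{-\alpha}a$ approaches the profile
\begin{equation}
h_j(\xi)=c_j^\pm|\xi|^{-\alpha}\,,\qquad\xi\gtrless0\,.
\end{equation}
For a function $h\geq0$, let $W[h]$ be the operator on $L^2(0,1)$ defined by
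\begin{equation}
\langle f|W[h]|f\rangle=\int\frac{d\xi}{2\pi}\,h(\xi)
\Big|\int_0^1f(x)e^{i\xi x}dx\Big|^2 .
\end{equation}
The operator $\bigoplus_jW[h_j]$ is compact (Appendix \ref{A}). We denote its eigenvalues
by $k_1\geq k_2\geq\ldots$.

We also need a regularized determinant. Let $\Theta(x)$ be $1$ for $x\leq\frac12$, $0$
for $x\geq1$, and linear in between. With $u_L=\Theta(|\xi|/L)\ln(1+h)$, we define
\begin{align}
F[h]&=\lim_{L\to\infty}\Big\{\ln\det(\mathbbm1+W[e^{u_L}-1])
-\!\int\!\frac{d\xi}{2\pi}u_L\Big\},\label{Fh}\\
I(q)&=\sum_j\int_0^\infty F[h_j/s]\,s^{q-1}ds\,,\quad0<q<1/\alpha\,.\label{Iq}
\end{align}
Both are shown in Appendix \ref{B} to converge, with $I(q)>0$ unless all $c_j^\pm$
vanish. They depend on the walk only through $\alpha$ and the $c_j^\pm$.

We can now state the main result. {\it For any homogeneous walk and any finitely
supported initial state which populates no flat band, as $N\to\infty$,}
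\begin{subequations}\label{main}
\begin{gather}
E(S,T)=\ln N-D+N^{\alpha-1}[I(1)+o(1)]\,,\label{vN}\\
D=\int a\ln a\,d\mu\,.
\end{gather}
\end{subequations}
{\it Moreover, $E(S,T)\geq\ln N-D$ for every $N$. For $0<q<1/\alpha$, $q=1/\alpha$ and
$q>1/\alpha$, respectively,}
\begin{subequations}\label{Rq}
\begin{align}
\Tr\rho_T^q&=N^{1-q}\int a^q\,d\mu\nonumber\\
&\quad+N^{(\alpha-1)q}\big[\tfrac{q\sin\pi q}{\pi}I(q)+o(1)\big],\label{Ra}\\
\Tr\rho_T^q&=N^{1-q}\ln N\,\Big[\tfrac1{2\pi}\sum_{j,\pm}(c_j^\pm)^q+o(1)\Big],\label{Rb}\\
\Tr\rho_T^q&=N^{(\alpha-1)q}\Big[\sum_mk_m^q+o(1)\Big],\label{Rc}
\end{align}
\end{subequations}
{\it while for each fixed $m$,}
\begin{equation}
\lambda_m=N^{\alpha-1}[k_m+o(1)]\,.\label{top}
\end{equation}

Eqs.~\eqref{Rb}, \eqref{Rc} and \eqref{top} are proved in Appendix \ref{A}. Results of
this type for a single singularity are found in \cite{BV,MNT,Bo}. For several equally
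strong singularities, the case $m=1$ of \eqref{top} was conjectured in \cite{BV} (for
complex symbols as well), and proved there when their separations are rational multiples
of $2\pi$. No such condition is needed here.

The second order terms in \eqref{vN} and \eqref{Ra} involve the whole spectrum. As is
customary for free fermions \cite{JK}, we extract the entropies from a Toeplitz
determinant. Let
\begin{equation}
F_N(s)=\ln\det\Big(\mathbbm1+\frac{G}{sN^\alpha}\Big)
-N\!\int\ln\Big(1+\frac a{sN^\alpha}\Big)d\mu\,.\label{FN}
\end{equation}
The key fact, derived from \eqref{H} in Appendix \ref{B}, is that for all $s>0$ and every
$\varepsilon\in(0,1/\alpha)$,
\begin{subequations}\label{key}
\begin{gather}
0\leq F_N(s)\leq B_\varepsilon\,s^{-\varepsilon}\,,\label{keya}\\
\lim_{N\to\infty}F_N(s)=\sum_jF[h_j/s]\,,\label{keyb}
\end{gather}
\end{subequations}
with $B_\varepsilon$ independent of $N$ and $s$.

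For $x\geq0$ and $0<q<1$ we have
\begin{equation}
x^q=\frac{q\sin\pi q}\pi\int_0^\infty\ln(1+x/s)\,s^{q-1}ds\,.\label{mel}
\end{equation}
This remains valid for $1<q<2$ ($2<q<3$) if the first (first two) Taylor terms of the
logarithm are subtracted. We apply it to $N^{-\alpha}G$ and to $N^{-\alpha}a$. The linear
terms cancel because $\Tr G=N\int a\,d\mu$. Hence, for $0<q<1/\alpha\leq2$,
\begin{equation}
\Tr G^q-N\!\int a^qd\mu=\frac{q\sin\pi q}\pi N^{\alpha q}
\!\int_0^\infty\!F_N(s)s^{q-1}ds\,.\label{exact}
\end{equation}
By \eqref{keya} we may differentiate at $q=1$, which yields the exact relation
\begin{equation}
E(S,T)=\ln N-D+N^{\alpha-1}\int_0^\infty F_N(s)\,ds\,.\label{exact1}
\end{equation}
The bound $E(S,T)\geq\ln N-D$ follows from $F_N\geq0$. Finally, Eq.~\eqref{keya}, with
$\varepsilon<q$ for $s<1$ and $\varepsilon>q$ for $s>1$, provides an integrable bound
independent of $N$. Dominated convergence in \eqref{exact} and \eqref{exact1} then proves
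\eqref{Ra} and \eqref{vN}.

\subsection{Regular band edges}

For regular edges, each nonzero $W[h_j]$ is $c_e$ times the operator of kernel
\begin{equation}
K(x,x')=\frac{e^{-i\frac\pi4{\rm sgn}(x-x')}}{2\sqrt{\pi|x-x'|}}\,,
\qquad x,x'\in(0,1)\,,\label{K}
\end{equation}
or its complex conjugate. Let $\kappa_1\geq\kappa_2\geq\ldots$ be its eigenvalues. Then
$F[h_j/s]=F_0(s/c_e)$ for a single function $F_0$. In Appendix \ref{C} it is found to be
\begin{equation}
F_0(s)=\sum_m\ell\Big(\frac{\kappa_m}s\Big)
+\frac{\ln\frac s2+1-\frac\gamma2}{2\pi s^2}\,,\label{F0}
\end{equation}
where $\ell(x)=\ln(1+x)-x+x^2/2$ and $\gamma$ is Euler's constant. Eq.~\eqref{vN} becomes
\begin{subequations}\label{reg}
\begin{gather}
E(S,T)=\ln N-D+\frac{\Gamma}{\sqrt N}\sum_ec_e+o(N^{-1/2})\,,\\
\Gamma=\int_0^\infty F_0(s)\,ds\in(0,\infty)\,.\label{Gam}
\end{gather}
\end{subequations}
{\it The number $\Gamma$ is the same for all walks with regular edges.} For parabolic
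extrema, the walk enters the correction only through the populations and curvatures in
\eqref{ce}.

For spin $1/2$, Eq.~\eqref{c4} gives
$\sum_ec_e=[g(\frac\pi2)+g(-\frac\pi2)]\sqrt{2\tan\theta}$. Thus {\it the $N^{-1/2}$ term
is independent of the initial spin for every finitely supported product state}, even when
$D$ is not.

It is also shown in Appendix \ref{C} that the zeta function $Z(q)=\sum_m\kappa_m^q$,
defined for $q>2$, continues meromorphically to ${\rm Re}\,q>0$, with $\Gamma=-Z'(1)$.
Eqs.~\eqref{Ra} and \eqref{Rc} then have the same edge term,
$Z(q)N^{-q/2}\sum_ec_e^q$. At the critical index $q=2$ one obtains
\begin{subequations}\label{pur}
\begin{gather}
N\,\Tr\rho_T^2=A+\frac{\ln4N+\gamma-1}{2\pi}\sum_ec_e^2+o(1)\,,\\
A=\lim_{\epsilon\to0}\Big[\int_{d>\epsilon}a^2d\mu
+\frac{\ln\epsilon}{2\pi}\sum_ec_e^2\Big]\,.\label{Afp}
\end{gather}
\end{subequations}

If some edge is populated, the number $e^{E_q^R}$ of visited states therefore grows as
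$N$ for $q<2$, as $N/\ln N$ for $q=2$, and as $N^{q/(2q-2)}$ for $q>2$. The quadratic
entropy lies exactly at the transition.

\subsection{Initially localized spin $1/2$ particle}
\subsubsection{Von Neumann entropy}

For $g=1$ the integral $D$ can be done in closed form (Appendix \ref{D}). Setting
$r=\cos\theta/(1+\sin\theta)$ and $y=2\eta/(1+\eta^2)$ with $|\eta|\leq1$, we obtain
\begin{subequations}\label{loc}
\begin{gather}
E(S,T)=\ln N-D+\Gamma\sqrt{\frac{8\tan\theta}N}+o(N^{-1/2})\,,\\
D=\ln\frac{1+\eta^2r^2}{r(1+\eta^2)}+2y\tan\theta\,\arctan(\eta r)\,.\label{Dl}
\end{gather}
\end{subequations}
The number of visited states per step, $e^{E(S,T)}/N$, thus tends to $e^{-D}$ from above.
By Sec.~\ref{III}, its largest and smallest values are
\begin{equation}
e^{-D}=\begin{cases}\tan(\frac\pi4-\frac\theta2)\,,&y=0\,,\\[2pt]
\cos\theta\;e^{-(\frac\pi2-\theta)\tan\theta}\,,&y=\pm1\,.\end{cases}
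\end{equation}
For the Hadamard walk ($\theta=\pi/4$) this is $\sqrt2-1\approx0.414$ for a real spin,
and $e^{-\pi/4}/\sqrt2\approx0.322$ for the usual symmetric state
$(|\!\uparrow\rangle+i|\!\downarrow\rangle)/\sqrt2$.

\subsubsection{Quadratic entropy}

Evaluating \eqref{Afp} (Appendix \ref{D}) leads to
\begin{align}
N[1&-E_2(S,T)]=\Big(1-\frac{2\theta}\pi\Big)(1-y^2\tan^2\theta)\nonumber\\
&+\frac{(1+y^2)\tan\theta}\pi\big[\ln(4N\sin2\theta)+\gamma-1\big]+o(1)\,.\label{E2}
\end{align}
For $y=0$ the coefficient of $\ln N$ agrees with the appendix of \cite{LBCR}, and is half
of that in its main text. The constant term was approximated there by using the
asymptotic overlaps at all times. Eq.~\eqref{E2} gives its exact value.

As a check, for $\theta=\pi/4$ and $y=0$ the overlaps at $n=2,4,6,8$ are
$\frac12,-\frac14,-\frac14,\frac3{16}$ \cite{LBCR}. For $N=10$ the left side of
\eqref{E2} is then $197/128\approx1.539$, while the right side gives
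$\frac12+(\ln40+\gamma-1)/\pi\approx1.540$.

\subsubsection{Entanglement spectrum}

By \eqref{c4} and \eqref{top}, the largest eigenvalues are asymptotically
\begin{equation}
(1\pm y)\,\kappa_m\sqrt{\frac{\tan\theta}{2N}}\,,\qquad m=1,2,\ldots,\label{sp}
\end{equation}
each appearing twice. For $y=0$ they form quadruplets, which explains the near degeneracy
observed in \cite{LBCR} for this part of the spectrum. A complex spin splits them in the
ratio $(1+y):(1-y)$.

The constant trial function in \eqref{K} gives $\kappa_1\geq\frac23\sqrt{2/\pi}$.
Besides, the normalized leading eigenfunction $f$ satisfies
\begin{equation}
\kappa_1\leq\int_0^1|f(x)|^2\frac{\sqrt x+\sqrt{1-x}}{\sqrt\pi}\,dx<\sqrt{\frac2\pi}\,,
\end{equation}
where we used $2|f(x)f(x')|\leq|f(x)|^2+|f(x')|^2$. The Gershgorin-type estimate
$\lambda_1\approx\sqrt{\tan\theta/(\pi N)}$ of \cite{LBCR} corresponds to
$\kappa_1=\sqrt{2/\pi}$. It has the correct scaling, but its constant is strictly too
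large.

\subsection{Flat bands\label{flat}}

Suppose finally that $J$ distinct flat quasienergies carry weights $p_i>0$, with
$p=\sum_ip_i$. Then $\rho_T=G_N[a]/N+V$, where $\int a\,d\mu=1-p$ and $V\geq0$ has, for
large $N$, rank $J$ and eigenvalues $p_i+O(1/N)$. The normalization of $a$ plays no role
in \eqref{top}, \eqref{key} or \eqref{exact}. In particular, the eigenvalues $\lambda'_m$
of $G_N[a]/N$ are $O(N^{\alpha-1})$.

By Weyl's inequalities, the $J$ largest eigenvalues of $\rho_T$ are
$p_i+O(N^{\alpha-1})$, and $\lambda'_m\leq\lambda_m\leq\lambda'_{m-J}$ for $m>J$. Since
$-x\ln x$ increases near $0$, it follows that
\begin{equation}
E(S,T)=(1-p)\ln N-\sum_ip_i\ln p_i-D+O\Big(\frac{\ln N}{N^{1-\alpha}}\Big),
\end{equation}
again with $D=\int a\ln a\,d\mu$. The leading term agrees with \cite{Gu}.

\section{Conclusions\label{V}}

We have obtained the large $N$ behavior of the system-time entanglement of homogeneous
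one-dimensional QW. In the absence of populated flat bands, the von Neumann entropy
approaches $\ln N-D$ from above. The difference is governed by the strongest van Hove
singularities, and for regular edges it decays as $N^{-1/2}$. In that case a single
integral operator controls this correction, the largest Schmidt coefficients and the edge
terms of the R\'enyi entropies. The constant $\Gamma$ is determined by \eqref{F0} and
\eqref{Gam}, although we have not reduced it to known constants.

For spin $1/2$, the independence from real spin states is equivalent to a reflection
symmetry of the momentum distribution. When it holds, the real states are precisely those
of maximum entanglement. For a localized particle, the number of states visited per step
is an elementary function of the coin and the spin.

The asymptotic results refer to a fixed walk. Remainders uniform in $\theta$, and walks in
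higher dimensions, are not covered by the present proofs.

\appendix

\section{Largest eigenvalues\label{A}}

We use two auxiliary results. The first is Berezin's inequality \cite{Be}: for $b,h\geq0$,
convex $f$ and $q\geq1$,
\begin{subequations}\label{Ber}
\begin{align}
\Tr f(G_N[b])&\leq N\int f(b)\,d\mu\,,\label{Ber1}\\
\Tr W[h]^q&\leq\int h^q\,\frac{d\xi}{2\pi}\,.
\end{align}
\end{subequations}
Indeed, an eigenvalue of $G_N[b]$ is the average of $b$ with the probability density
$|\sum_nv_ne^{in\omega}|^2$ of its eigenvector $v$. These densities add up to $N$, so
Jensen's inequality gives \eqref{Ber1}. The same argument applies to $W[h]$ with any
orthonormal set.

The second is a decoupling property. {\it Let $b_N=\sum_jb_{j,N}(N(\omega-\omega_j))$,
where the $b_{j,N}\geq0$ are supported in a fixed interval $[-L,L]$ and converge in $L^1$
to $b_j$. Then the decreasing eigenvalue sequence of $G_N[b_N]$, completed with zeros,
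converges in $\ell^1$ to that of $\bigoplus_jW[b_j]$.}

To prove it we write $G_N[b_N]=X^\dagger X$, where
$X:\mathbb C^N\to\bigoplus_jL^2(-L,L)$ is
\begin{equation}
(Xv)_j(\xi)=\sqrt{\frac{b_{j,N}(\xi)}{2\pi N}}\sum_nv_ne^{in(\omega_j+\xi/N)}\,.
\end{equation}
The operator $XX^\dagger$ has the same nonzero eigenvalues, and its kernel is
\begin{equation}
\frac{\sqrt{b_{j,N}(\xi)b_{j',N}(\xi')}}{2\pi}\;
\frac1N\sum_{n=0}^{N-1}e^{in(\omega_j-\omega_{j'}+\frac{\xi-\xi'}N)}\,.
\end{equation}
The last factor converges uniformly to $\delta_{jj'}\int_0^1e^{ix(\xi-\xi')}dx$, and the
square roots converge in $L^2$. Hence $XX^\dagger$ converges in Hilbert-Schmidt norm. By
the analogous factorization of $W[b_j]$, the limit has the nonzero spectrum of
$\bigoplus_jW[b_j]$. Thus each eigenvalue converges. Their sum
$\sum_j\int b_{j,N}\,d\xi/2\pi$ converges to the trace of the limit. As all terms are
nonnegative, the convergence holds in $\ell^1$.

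We now split $N^{-\alpha}a$ into its parts on $d\leq L/N$ and $d>L/N$. By \eqref{H} and
dominated convergence, the decoupling property applies to the first part, with $b_j$ the
restriction of $h_j$ to $[-L,L]$. For $q>1/\alpha$, Eq.~\eqref{Ber} shows that the
Toeplitz matrix of the second part has Schatten $q$-norm $O(L^{1/q-\alpha})$, uniformly in
$N$. The same is true for the part $|\xi|>L$ of $W[h_j]$, so that $W[h_j]$ is compact.

The $\ell^q$ distance between the ordered spectra of two positive compact operators is at
most the $q$-norm of their difference \cite{Si2}. Letting $N\to\infty$ and then
$L\to\infty$, we obtain
\begin{equation}
(N^{1-\alpha}\lambda_m)_m\to(k_m)_m\quad\text{in }\ell^q\,,\quad q>1/\alpha\,.\label{lq}
\end{equation}
This proves \eqref{Rc} and \eqref{top}.

For $q=1/\alpha$ and fixed $L$, Eq.~\eqref{Hb} gives
\begin{equation}
\int_{d>L/N}a^qd\mu=\Big[\tfrac1{2\pi}\sum_{j,\pm}(c_j^\pm)^q+o(1)\Big]\ln N\,.\label{lg}
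\end{equation}
The part $d\leq1/N$ of $G$ has trace $O(N^{1/q})$. The triangle inequality and
\eqref{Ber1} then yield the upper bound in \eqref{Rb}.

For the lower bound, let $|\omega\rangle=N^{-1/2}\sum_ne^{-in\omega}|n\rangle$. Since
$N\int|\omega\rangle\langle\omega|d\mu=\mathbbm1$, we have
$\Tr G^q\geq N\int\langle\omega|G|\omega\rangle^qd\mu$. Here
$\langle\omega|G|\omega\rangle$ is the average of $a$ with the Fej\'er kernel, which has
mass at least $1-\epsilon$ within a distance $O_\epsilon(1/N)$ of $\omega$. If
$d(\omega)>L/N$ with $L$ large enough, $|a'|\leq Ba/d$ implies
$a\geq(1-\epsilon)a(\omega)$ in that interval. Hence
$\langle\omega|G|\omega\rangle\geq(1-\epsilon)^2a(\omega)$, and \eqref{lg} completes the
proof of \eqref{Rb}.

\section{Proof of Eq.~(\ref{key})\label{B}}

For real $u$ with $u$ and $e^u$ integrable, let
\begin{equation}
\Phi(u)=\ln\det G_N[e^u]-N\int u\,d\mu\,.
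\end{equation}
We need three standard facts. First, \eqref{Ber1} and $\ln x\leq x-1$ give
\begin{equation}
0\leq\Phi(u)\leq N\int(e^u-1-u)\,d\mu\,.\label{P1}
\end{equation}
Second, $\Phi$ is convex. This follows from H\"older's inequality and Heine's formula
\begin{equation}
\det G_N[e^u]=\frac1{N!}\int\prod_{k<l}|e^{ix_k}-e^{ix_l}|^2
\prod_{k=1}^Ne^{u(x_k)}d\mu(x_k),
\end{equation}
which is also the starting point of Johansson's proof of the strong Szeg\H{o} theorem
\cite{Jo}. Third, for Lipschitz $u$ with Fourier coefficients $\hat u_k$,
\begin{equation}
\Phi(u)\leq Q(u):=\sum_{k\geq1}k|\hat u_k|^2\,.\label{P3}
\end{equation}
In fact, $\Phi(u)$ is nondecreasing in $N$, and it tends to $Q(u)$ by the strong
Szeg\H{o} theorem (\cite{Si}, Sec.~2.1 and Chap.~6).

From now on $u=\ln(1+b)$ with $b=a/(sN^\alpha)$, so that $F_N(s)=\Phi(u)\geq0$. For $L>0$
we split
\begin{equation}
u=u_L+v_L\,,\qquad u_L=\Theta(Nd/L)\,u\,.
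\end{equation}
We fix $1<p<1/\alpha$, $p'=p/(p-1)$ and $0<\delta\leq1$. The symbol $\lesssim$ hides
factors independent of $N$, $s$ and $L$.

{\it The part near the singularities.} Since $p<2$, we have
$(1+b)^p-1-p\ln(1+b)\lesssim b^p$ for all $b\geq0$. Using $0\leq u_L\leq u$, \eqref{P1}
and \eqref{Ha},
\begin{equation}
\Phi(pu_L)\lesssim N\int_{d\leq L/N}b^p\,d\mu\lesssim s^{-p}L^{1-\alpha p}\,.\label{near}
\end{equation}

{\it The remaining part.} From $\ln(1+b)\leq b^\delta/\delta$, $b/(1+b)\leq\ln(1+b)$ and
\eqref{Ha},
\begin{equation}
u\lesssim s^{-\delta}(Nd)^{-\alpha\delta}\,,\qquad|u'|\leq Bu/d\,.
\end{equation}
Let $\epsilon=L/N$ and $M=(sL^\alpha)^{-\delta}$. The function $v_L$ is Lipschitz,
vanishes for $d\leq\epsilon/2$, and satisfies
$|v_L|+d\,|v_L'|\lesssim M(d/\epsilon)^{-\alpha\delta}$. For a fixed
$\varrho>1/(\alpha\delta)$ and its conjugate exponent $\varrho'$, integration gives
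\begin{equation}
\|v_L\|_\varrho\lesssim M\epsilon^{1/\varrho}\,,\qquad
\|v_L'\|_{\varrho'}\lesssim M\epsilon^{-1/\varrho}\,.
\end{equation}
By Parseval's identity, $Q(v)=-\frac12\int v'\tilde v\,d\mu$, where $\tilde v$ is the
conjugate function of $v$. Conjugation is bounded on $L^\varrho$ for $1<\varrho<\infty$
(M.~Riesz's theorem \cite{Zy}). H\"older's inequality then yields a bound independent of
$N$:
\begin{equation}
Q(v_L)\lesssim(sL^\alpha)^{-2\delta}\,.\label{far}
\end{equation}

{\it Uniform bound.} Convexity and \eqref{P3} imply
\begin{align}
F_N(s)&\leq\tfrac1p\Phi(pu_L)+p'Q(v_L)\nonumber\\
&\lesssim s^{-p}L^{1-\alpha p}+(sL^\alpha)^{-2\delta}\,.\label{both}
\end{align}
Given $\varepsilon\in(0,1/\alpha)$, we choose $p\geq\varepsilon$. For $s\geq1$ we take
$L=\delta=1$, obtaining $F_N\lesssim s^{-p}\leq s^{-\varepsilon}$. For $s<1$ we take
$L=s^{p/(1-\alpha p)}$, obtaining $F_N\lesssim1+s^{-2\delta/(1-\alpha p)}$. This is
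$\lesssim s^{-\varepsilon}$ for $\delta=\varepsilon(1-\alpha p)/2$, which proves
\eqref{keya}.

{\it Convergence.} We now fix $s$. The argument of \eqref{both} with $L=1$ shows that, for
any real Lipschitz $f$,
\begin{equation}
\Phi(u+f)\leq\tfrac1p\Phi(pu_1)+p'Q(v_1+f)\leq B_s[1+Q(f)]\,,\label{ball}
\end{equation}
with $B_s$ independent of $N$ and $f$. Let $L>1$ and $\tau=L^{-\alpha}$. By \eqref{far}
with $\delta=1$, $Q(v_L/\tau)\lesssim s^{-2}$. We apply convexity to the two identities
\begin{subequations}
\begin{align}
u_L&=(1-\tau)\,u+\tau\,[u-v_L/\tau]\,,\\
u&=(1-\tau)\,u_L+\tau\,[u+(1-\tau)v_L/\tau]\,.
\end{align}
\end{subequations}
By \eqref{ball}, $\Phi$ is bounded on both square brackets, uniformly in $N$ and $L$.
Since $\Phi\geq0$, it follows that
\begin{equation}
|\Phi(u)-\Phi(u_L)|\leq B_s'\,L^{-\alpha}\label{cut}
\end{equation}
for all $N$.

At fixed $L$, the decoupling property of Appendix \ref{A} applies to $e^{u_L}-1$, which is
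dominated by $b$. Hence, as $N\to\infty$, $\Phi(u_L)$ tends to the sum over $j$ of the
expressions in braces in \eqref{Fh}, with $h=h_j/s$. By \eqref{cut}, $\lim_NF_N(s)$ exists
and equals the limit of this sum for $L\to\infty$.

Each term also converges separately. To see this, we apply the same argument to the symbol
$a(\omega)=h_j(\omega)$, $|\omega|<\pi$, which satisfies \eqref{H} with centers $0$ and
$\pi$ and has zero amplitudes at $\pi$. Thus \eqref{Fh} exists and \eqref{keyb} holds. The
integral \eqref{Iq} converges by \eqref{keya}.

{\it Positivity.} In terms of the strictly convex function $R(x)=x-\ln(1+x)$,
\begin{equation}
F_N(s)=N\int R(b)\,d\mu-\Tr R(G_N[b])\,.\label{FR}
\end{equation}
By \eqref{top} there is an $x_0$ larger than all norms $\|G_N[b]\|$. Let
$R_0(x)=R(x)-R(x_0)-R'(x_0)(x-x_0)$ for $x>x_0$, and $R_0=0$ otherwise. Then $R-R_0$ is
convex and $R_0(G_N[b])=0$, so \eqref{Ber1} gives $F_N(s)\geq N\int R_0(b)d\mu$. By Fatou's
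lemma,
\begin{equation}
\sum_jF[h_j/s]\geq\sum_j\int R_0(h_j/s)\frac{d\xi}{2\pi}\,.
\end{equation}
The right side is positive if some $c_j^\pm>0$, since $h_j$ is then unbounded.

\section{The regular edge\label{C}}

Let $\Lambda(s)=\sum_m\ell(\kappa_m/s)$. For $\alpha=\frac12$, Eq.~\eqref{FR} reads
\begin{equation}
F_N(s)=\sum_m\ell\Big(\frac{\sqrt N\lambda_m}s\Big)-\frac{\Tr G^2}{2s^2N}
+N\!\int\! R\Big(\frac a{s\sqrt N}\Big)d\mu\,.\label{C1}
\end{equation}
The first sum tends to $\sum_e\Lambda(s/c_e)$, by \eqref{lq} with $q=3$ and
$0\leq\ell'(x)\leq x^2$.

To evaluate the last term, let $a_0=c_ex^{-1/2}$ for $0<x<\epsilon$ on the singular side
of each edge, and $a_0=0$ elsewhere, with $\epsilon$ small and fixed. The expansions of
Sec.~\ref{II} show that $a^2-a_0^2$ is integrable. Since $0\leq R'(x)\leq x$, dominated
convergence shows that the last term exceeds its value for $a_0$ by
$\int(a^2-a_0^2)d\mu/(2s^2)+o(1)$. The value for $a_0$ follows from the elementary integral
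\begin{equation}
\int_0^XR(x^{-1/2})\,dx=\tfrac12(1+\ln X)+o(1)\,,
\end{equation}
with $X=N\epsilon s^2/c_e^2\to\infty$. Inserting these results and \eqref{keyb} in
\eqref{C1}, we find
\begin{subequations}\label{C3}
\begin{gather}
\frac{\Tr G^2}N=A+\sum_e\frac{c_e^2}{2\pi}\big[\ln N+Y(s/c_e)\big]+o(1)\,,\\
Y(s)=1+2\ln s+4\pi s^2[\Lambda(s)-F_0(s)]\,.
\end{gather}
\end{subequations}

The function $Y$ does not depend on the symbol, so one example determines it. For
$0<\omega<2\pi$ we take
\begin{equation}
a(\omega)={\rm Re}\,\frac{e^{-i\pi/4}}{\sqrt{1-e^{i\omega}}}
=\tfrac12\sqrt{\cot\tfrac\omega4}\,.
\end{equation}
It satisfies \eqref{H} with a single edge $c_e=1$, has $a^2-a_0^2$ integrable, and gives
$A=\ln4/(2\pi)$. Its Fourier coefficients obey $\hat a_0^2=\frac12$ and
$|\hat a_{\pm k}|=\frac12b_k$, with $b_k=4^{-k}\binom{2k}k$. We have $kb_k^2\to1/\pi$, and
the Landau constants satisfy $\sum_{k=0}^Nb_k^2=(\ln16N+\gamma)/\pi+o(1)$ \cite{Wa}. Hence
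\begin{equation}
\frac{\Tr G^2}N=\frac12\sum_{k=0}^N\Big(1-\frac kN\Big)b_k^2
=\frac{\ln16N+\gamma-1}{2\pi}+o(1)\,.
\end{equation}
Comparison with \eqref{C3} gives $Y(s)=\ln4+\gamma-1$ for all $s$. This proves both
\eqref{F0} and \eqref{pur}.

Finally, we split $I_0(q)=\int_0^\infty F_0(s)s^{q-1}ds$ at $s=1$. The lower part is
analytic for ${\rm Re}\,q>0$, by \eqref{keya}. In the upper part, $\Lambda=O(s^{-3})$
gives a function analytic for ${\rm Re}\,q<3$. The logarithmic term of \eqref{F0} gives a
rational function of $q$, which for $q>2$ equals minus the integral of the same term over
$(0,1)$. Therefore the continuation of $I_0$ to $2<q<3$ is
$\int_0^\infty\Lambda(s)s^{q-1}ds$. By \eqref{mel},
\begin{equation}
Z(q)=\frac{q\sin\pi q}\pi\,I_0(q)\,,
\end{equation}
which continues $Z$ to ${\rm Re}\,q>0$ and gives $Z'(1)=-\Gamma$.

\section{Integrals for the localized particle\label{D}}

For $g=1$ the density \eqref{a12} is $\pi$-periodic. We may then integrate over the arc
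$|\omega|<\omega_0$ alone, with measure
\begin{equation}
\frac{d\omega}\pi=\frac{\sin\theta\cos\theta\;dt}{\pi(\sin^2\theta+t^2\cos^2\theta)}\,,
\qquad|t|<1\,.\label{dt}
\end{equation}
Setting $t=\sin\beta$ and extending $\beta$ to the whole circle,
\begin{equation}
D=\Big\langle(1+y\sin\beta)\ln\frac{1+y\sin\beta}{\cos\theta\,|\cos\beta|}\Big\rangle,
\label{Dav}
\end{equation}
where the average is taken with $d\beta/2\pi$ times the weight
\begin{equation}
\frac{\sin\theta}{1-\cos^2\theta\cos^2\beta}=\sum_{k\in\mathbb Z}r^{2|k|}e^{2ik\beta}\,.
\end{equation}
Thus $\langle f(\zeta)\rangle=\frac12[f(r)+f(-r)]$ for $\zeta=e^{i\beta}$ and any power
series $f$ with square summable coefficients. We use
\begin{gather*}
2|\cos\beta|=|1+\zeta^2|\,,\qquad2\sin\beta=-i(\zeta-\zeta^{-1})\,,\\
1+y\sin\beta=|1-i\eta\zeta|^2/(1+\eta^2)\,.
\end{gather*}
Taking real parts of the averages of $\ln(1+\zeta^2)$, $\ln(1-i\eta\zeta)$ and
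$-i(\zeta-\zeta^{-1})\ln(1-i\eta\zeta)$, we get
\begin{subequations}
\begin{align}
\langle\ln|\cos\beta|\rangle&=\ln\tfrac{1+r^2}2\,,\\
\langle\ln(1+y\sin\beta)\rangle&=\ln\tfrac{1+\eta^2r^2}{1+\eta^2}\,,\\
\langle\sin\beta\ln(1+y\sin\beta)\rangle&=(r^{-1}-r)\arctan(\eta r)\,.
\end{align}
\end{subequations}
The terms of \eqref{Dav} which are odd in $\beta$ vanish. Since $\cos\theta=2r/(1+r^2)$
and $r^{-1}-r=2\tan\theta$, Eq.~\eqref{Dl} follows.

For the quadratic entropy, the part of $a^2d\omega/\pi$ which is even in $t$ is
\begin{equation}
\frac{\tan\theta}\pi\Big[\frac{1+y^2}{1-t^2}
+\frac{\cos^2\theta-y^2\sin^2\theta}{\sin^2\theta+t^2\cos^2\theta}\Big]dt\,.
\end{equation}
By \eqref{dt}, the cutoff in \eqref{Afp} is at
$1-|t|=2\epsilon/\sin2\theta+O(\epsilon^2)$. Using $\sum_ec_e^2=2(1+y^2)\tan\theta$, we
obtain
\begin{equation}
A=\frac{(1+y^2)\tan\theta}\pi\ln\sin2\theta
+\Big(1-\frac{2\theta}\pi\Big)(1-y^2\tan^2\theta)\,,
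\end{equation}
which together with \eqref{pur} gives Eq.~\eqref{E2}.

\end{document}
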